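\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\vLM}{v_{\mathrm{LM}}}
\newcommand{\vFH}{v_{\mathrm{FH}}}

\title{Takeover Games: Adaptive attackers and Rivest's renewal conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the game FlipIt, a defender and an attacker repeatedly seize a resource from each other without being noticed. The defender fixes a random schedule in advance. The attacker learns about the defender's past moves whenever it moves itself. Rivest conjectured in 2011 that the best schedule is a renewal process. We disprove the conjecture. If the defender moves $r$ times as often as the attacker and $r$ is small, the best schedule concedes a fraction $1-r/2+r^4/64+O(r^{9/2})$ of the time. This is achieved by a schedule in which each gap depends on the preceding one, and against which feedback is of no use. Every renewal schedule concedes more, by at least a constant times $r^4$.
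\end{abstract}
\textbf{Keywords:} FlipIt; Games of timing; Renewal processes; Key rotation.

\section{Introduction}

A stolen key or a compromised machine often goes unnoticed until its owner resets it. The game FlipIt of van Dijk, Juels, Oprea and Rivest~\cite{DJOR13} is a standard model of this situation. Two players can take control of a resource at any moment, and neither is told when the other does so. A defender who rotates keys on a schedule drawn in advance is \emph{non-adaptive}. An attacker who finds out at each break-in when the key was last rotated, and plans accordingly, is \emph{adaptive}. The defender would like to space its moves evenly, but even spacing makes them easy to predict.

The analysis in~\cite{DJOR13} is restricted to \emph{renewal} defenders, whose gaps between moves are independent and identically distributed. In his 2011 IACR Distinguished Lecture, Rivest~\cite{Riv11} conjectured that nothing is lost by this restriction: the optimal non-adaptive strategy against an adaptive opponent should be a renewal strategy. He also asked which renewal strategy is best against an adaptive attacker with a limited rate of moves. We show that the conjecture fails against every sufficiently fast attacker, and we determine the optimal performance, with and without the restriction, accurately enough to see the difference.

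\paragraph{Motivating example}
Suppose that the attacker may move once per unit of time and the defender at rate $r<1$. Let the attacker ignore its feedback and move with period $1$ and a uniformly random phase. A defender's move followed by a gap of length $T$ then buys the defender an expected control time of
\[
\int_0^1\min\{x,T\}\,dx=\frac12-\frac12(1-T)_+^2 .
\]
So the attacker holds the resource for a fraction at least $1-r/2$ of the time, and gaps shorter than $1$ are partly wasted. A periodic defender wastes nothing, but an adaptive attacker learns its phase and then holds the resource all the time. A Poisson defender reveals nothing, but it has many short gaps and concedes $(1-e^{-r})/r=1-r/2+r^2/6+O(r^3)$.\qed

\medskip
The defender can do much better than the Poisson schedule, and the way it does so explains why memory helps. One move is worth about $q=r/2$ to the attacker. A good schedule makes every move of the periodic attacker worth exactly this much, whatever the attacker has seen. In particular, a move made one unit of time after an observed reset must break even. Hence, with probability about $q$, the defender must reset again after a \emph{short gap} of length just under $1$. To keep the attacker from hurrying, short gaps must fall below $1$ by about $q/2$ on average. Since the waste is quadratic in this shortfall, it is best to give them all the same length.

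Two consecutive short gaps of fixed length, however, end at a predictable time, which the attacker can exploit. A defender with memory randomizes only the second one. This is almost free, because the second one is rarely needed. A renewal defender has to randomize both or neither, and it pays in either case.

The paper is organized as follows. Section~\ref{sec:model} defines the game. Section~\ref{sec:analysis} states the main theorem and proves it: we construct the schedule, show that it is optimal up to $O(r^{9/2})$, and then show that no renewal schedule matches it. Section~\ref{sec:costs} carries the separation over to attackers who pay for each move or face a hard budget. Three technical proofs are in the appendix.

\subsection{Related Work}

Van Dijk et al.~\cite{DJOR13} show that periodic play with a random phase is optimal when both players use renewal strategies. They also determine the best adaptive replies to periodic and Poisson defenders, and they study a greedy attacker and delayed exponential gaps. Applications to key and password management are developed in~\cite{BDG12}. Oakley and Oprea~\cite{OO19} design attackers that learn to play against a given renewal defender. Zhang, Zheng and Shroff~\cite{ZZS15} analyze a variant with several resources in which the defender's moves are visible. To our knowledge, Rivest's conjecture has remained open, and the optimal defense against an adaptive attacker was not known beyond first order in $r$.

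The choice between periodic and random timing also appears in work on patrolling~\cite{KST18} and on monitoring~\cite{VMS20,BK23}. There the opponent sees each visit or inspection when it happens. In FlipIt the attacker's information is only as recent as its own last move, and this lag is what makes correlation between gaps useful.

Our attacker faces a problem of inspection timing. First-order conditions linking consecutive inspection times go back to Barlow, Hunter and Proschan~\cite{BHP63}, and randomization over a one-parameter family of schedules to Diamond~\cite{Dia82}. In Section~\ref{sec:construction} we certify a best reply by making each single action break even, and we solve the break-even condition forward in time. Mazorra, Schlegel and Mamageishvili~\cite{MSM26} use this technique for a game without feedback, in which players compete to act first after a random event. Here the condition has to hold conditionally on everything that the attacker has observed.

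\section{Model}\label{sec:model}

The game is played on $[0,\infty)$ and is specified as follows.
\begin{enumerate}
\item \textbf{The Environment.} The defender controls the resource at time $0$. Afterwards it belongs to whoever moved last. In a tie the defender's move is processed first.\footnote{In~\cite{DJOR13} simultaneous moves cancel. Our rule is at least as good for the attacker, and the attackers in our lower bounds tie with probability zero. So the results hold under either rule.}

\item \textbf{Players and Strategies.} A \emph{non-adaptive strategy} $\sigma$ of the defender is the law of a locally finite random set $\Xi$ of move times. It is a \emph{renewal strategy} if the gaps between consecutive moves are i.i.d.\ and independent of the time of the first move.

The attacker knows $\sigma$ and moves at times $s_1<s_2<\cdots$. After each move it receives feedback and chooses the time of its next move, possibly at random. A \emph{last-move} (LM) attacker learns the time of the defender's latest move. A \emph{full-history} (FH) attacker learns the times of all the defender's moves so far.

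\item \textbf{Payoffs.} Let $N(L)$ be the number of the attacker's moves in $[0,L]$, and $G(L)$ the time in $[0,L]$ during which it is in control. Its \emph{gain} is $\liminf_{L\to\infty}\E G(L)/L$. We choose the unit of time so that its rate limit is
\begin{equation}\label{eq:budget}
\limsup_{L\to\infty}\E N(L)/L\le1 .
\end{equation}
The suprema of the gain over LM and FH attackers obeying~\eqref{eq:budget} are denoted by $\vLM(\sigma)\le\vFH(\sigma)$. The defender wants to make them small.
\end{enumerate}

\paragraph{Rates.} We consider defenders whose long-run statistics exist. That is, there is a stationary simple point process $\Xi^*$ on $\mathbb R$ of finite intensity such that
\[
\frac1L\int_0^L\E\,\Phi(\Xi-s)\,ds\longrightarrow\E\,\Phi(\Xi^*)
\]
for every bounded measurable $\Phi$ that depends only on the points in a bounded interval. The intensity of $\Xi^*$ is the \emph{rate} of $\sigma$. By the renewal--reward theorem every renewal strategy has this property, and its rate is the reciprocal of the mean gap. The requirement is therefore no restriction for the refutation of the conjecture.

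\subsection*{A simple observation about feedback}

Against a renewal defender, the two kinds of feedback are equally useful. The proof is in Appendix~\ref{app:feedback}.

\begin{proposition}\label{prop:feedback}
If $\sigma$ is a renewal strategy, then $\vLM(\sigma)=\vFH(\sigma)$.
\end{proposition}

\subsection{Notation \& Preliminaries}

We write $|\cdot|$ for Lebesgue measure, and $F(t)$ for $F([0,t])$ when $F$ is a measure. All implied constants are absolute. The \emph{age} $A_t$ is the time from the defender's last move in $(-\infty,t]$ to $t$. The \emph{residual} $R_t$ is the time from $t$ to its first move in $(t,\infty)$. Either may be infinite.

Each attacker in our lower bounds uses a uniformly random phase and looks back only a bounded time. Its gain and its rate of moves are long-run averages of local functions of $\Xi$, so we may compute them for $\Xi^*$. We do so and drop the star.

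For a stationary process of intensity $r>0$, let $\P^0$ be the Palm distribution, under which there is a move at $0$. Let $T,T',T''$ be the first three gaps after $0$. We use the following standard facts~\cite[Chapter~1]{BB03}. The two-sided sequence of gaps is stationary under $\P^0$, and it is i.i.d.\ for a renewal strategy. For nonnegative measurable $\Phi$, the Campbell and inversion formulas read
\[
\E\sum_{u\in\Xi}\Phi(u,\Xi-u)=r\int\E^0\Phi(u,\Xi)\,du,
\qquad
\E[\Phi(\Xi);A_0<\infty]=r\,\E^0\!\int_0^T\Phi(\Xi-\tau)\,d\tau .
\]

\section{Optimal Defense}\label{sec:analysis}

Our main result compares the best non-adaptive strategy with the best renewal strategy.

\begin{theorem}[Main theorem]\label{thm:main}
There is $r_0>0$ such that the following hold for all $0<r<r_0$.
\begin{enumerate}[label=(\roman*)]
\item \textbf{A defense with memory.} There is a non-adaptive strategy $\sigma^*$ of rate at most $r$, whose gaps form a Markov chain, with
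\[
\vLM(\sigma^*)=\vFH(\sigma^*)=1-\frac r2+\frac{r^4}{64}+O(r^{9/2}).
\]
Moving with period $1$ is an exact best reply to $\sigma^*$, even among FH attackers.
\item \textbf{Optimality.} Every non-adaptive strategy $\sigma$ of rate at most $r$ satisfies
\[
\vFH(\sigma)\ge1-\frac r2+\frac{r^4}{64}-O(r^{9/2}).
\]
\item \textbf{Renewal strategies are worse.} Every renewal strategy $\sigma$ of rate at most $r$ satisfies
\[
\vLM(\sigma)\ge1-\frac r2+\Big(\frac1{64}+10^{-10}\Big)r^4 .
\]
Some renewal strategy of rate at most $r$ has $\vFH\le1-r/2+r^4/48+O(r^{9/2})$.
\end{enumerate}
In particular, for small $r$ no renewal strategy is optimal, against either LM or FH attackers.
\end{theorem}

We have not tried to optimize the constant $10^{-10}$. The proof has three steps. Section~\ref{sec:construction} constructs $\sigma^*$ and the renewal strategy in~(iii). Section~\ref{sec:lower} proves~(ii), and also shows that the short gaps of any nearly optimal strategy have almost constant length. Section~\ref{sec:renewal} shows that this property cannot be combined with independent gaps.

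All three steps use the same way of keeping accounts. We credit the defender with up to one unit of time after each of its moves, and we record how much of this credit the attacker wins back. For $s<t$ put
\[
b(t)=\min\{(1-A_t)_+,R_t\},\qquad
\ell(s,t)=\big|\{x\in(s,t]:A_x\ge1,\ \Xi\cap(s,x]\ne\emptyset\}\big|,
\]
\[
\pi(s,t)=b(t)\,\one\{\Xi\cap(s,t]\neq\emptyset\}-\ell(s,t),\qquad e(s,t)=b(t)-\pi(s,t).
\]
Thus $b(t)\in[0,1]$ is the credit outstanding at time $t$, and $\ell$ is a penalty for being late. We call $\pi(s,t)$ the \emph{return} of an attacker's move at $t$ whose predecessor is at $s$. Between two such moves the defender is in control for the time
\[
c(s,t)=\big|\{x\in(s,t]:\Xi\cap(s,x]\ne\emptyset\}\big| .
\]
The following elementary lemma is proved in Appendix~\ref{app:accounting}.

\begin{lemma}\label{lem:accounting}
For every locally finite $\Xi$ and all $s<t$,
\begin{equation}\label{eq:accounting}
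c(s,t)=\int_s^t\one\{A_x<1\}\,dx-\pi(s,t)+b(t)-b(s).
\end{equation}
Moreover, if $J$ is the left-open, right-closed interval with endpoints $s$ and $t-1$, then
\begin{equation}\label{eq:slack}
0\le e(s,t)\le|t-s-1|\,\one\{\Xi\cap J\ne\emptyset\}.
\end{equation}
In particular, $\pi(s,s+1)=b(s+1)$.
\end{lemma}

The last two terms of~\eqref{eq:accounting} telescope. Hence an attacker whose long-run return per unit of time is $P$ has gain $1-\P(A_0<1)+P$. By the \emph{periodic attacker} we mean the one with period $1$ and uniform phase. For a defender of rate $r>0$ let $D=\E^0(1-T)_+^2$. By the inversion formula, the return and the gain of the periodic attacker are
\begin{equation}\label{eq:periodic}
k:=\E\,b(0)=\frac r2\,\E^0\min\{1,T\}^2
\qquad\text{and}\qquad
1-\P(A_0<1)+k=1-\frac r2+\frac{rD}2 .
\end{equation}

\subsection{Construction}\label{sec:construction}

Fix a small parameter $q>0$ and set
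\[
\eta=\sqrt q,\qquad w=\frac{(1+\eta)q}2,\qquad m=1-qw,\qquad \kappa=m(1+q)-1=q(m-w).
\]
Each move of the defender has a type $a\in\{0,1\}$, and the gap that follows it has a law $F_a$. On $[0,1]$ we let $F_a=qQ_a$, where
\[
Q_0=\text{the uniform law on }[1-2w,1],\qquad Q_1=(1-\eta)\,\delta_{1-w}+\eta\,Q_0 .
\]
Both laws have mean $1-w$, so $\E\min\{1,T\}=m$ for either type. A move that ends a gap of length $u$ receives type $1$ with probability
\[
\theta(u)=\min\{1,(u-3)_+\},
\]
independently of everything else. Thus a short gap has almost surely the spread-out law $Q_0$ if the preceding gap was at most $3$, and otherwise it is usually equal to $1-w$. For $x\in[0,1]$ define
\[
\beta_a(x)=x-mq\,Q_a\big((1-x,1]\big),
\]
and write $Q^u$ and $\beta^u$ for the mixtures of $Q_0,Q_1$ and of $\beta_0,\beta_1$ with weights $1-\theta(u),\theta(u)$.

It remains to define $F_a$ on $(1,\infty)$. We choose it so that every move of the periodic attacker has conditional expected return $\kappa$, which will turn out to be equation~\eqref{eq:breakeven} below. The next lemma says that this equation can be solved. We prove it in Appendix~\ref{app:law}.

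\begin{lemma}\label{lem:law}
Let $q$ be sufficiently small and $a\in\{0,1\}$. Then $qQ_a$ extends to a probability measure $F_a$ of finite mean, with a density $f$ on $(1,\infty)$, such that $S=1-F_a$ is positive and
\begin{equation}\label{eq:breakeven}
\int_{(t-1,t]}\beta^u(u-t+1)\,F_a(du)=\kappa S(t)\qquad\text{for all }t\ge1 .
\end{equation}
Moreover $F_a(4)=O(q)$, and $f(u')=(1+O(q))f(u)$ whenever $u,u'>2$ and $|u-u'|\le q$. The same holds if $\theta$ is replaced by $0$.
\end{lemma}

The types form an irreducible two-state Markov chain. Let $\Xi$ be the stationary version of the resulting Markov renewal process. Its gaps form a Markov chain, since the gap after a gap $u$ has law $(1-\theta(u))F_0+\theta(u)F_1$. Let $\mathcal F_s$ be generated by the moves up to time $s$ together with their types.

\begin{proposition}\label{prop:breakeven}
For all $s<t$ we have $\E[\pi(s,t)\mid\mathcal F_s]\le\kappa$, with equality if $t=s+1$.
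\end{proposition}

\begin{proof}
First consider a move of type $a$ at time $0$, and let $0\le d<1$. If $T>d$, then $b(d)=\min\{1,T\}-d$. If $T\le d$, then $d-T\le2w<T'$, so $b(d)=\min\{1,T'\}-(d-T)$. Given $T$, this has mean $m+\min\{1,T\}-d$. Therefore
\begin{equation}\label{eq:bd}
\E[b(d)\mid\text{a move of type $a$ at }0]=m-d+mq\,Q_a([0,d])=\kappa+\beta_a(1-d).
\end{equation}

Now let $s<t\le s+1$, so that $\ell(s,t)=0$. Shift time so that the last move up to $s$ is at $0$, and let $a$ be its type. Conditioning on the time $u$ of the next move and using~\eqref{eq:bd} gives
\begin{equation}\label{eq:return}
\E[\pi(s,t)\mid\mathcal F_s]-\kappa=\frac1{S(s)}\left(\int_{(s,t]}\beta^u(u-t+1)\,F_a(du)-\kappa S(t)\right).
\end{equation}
For $t=s+1$ this vanishes by~\eqref{eq:breakeven}. To show that it is never positive we use
\begin{equation}\label{eq:beta}
\beta_0(x)\ge\frac{\eta x}{1+\eta},\qquad
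\beta_1(x)\ge\eta\beta_0(x)+(1-\eta)\big(x-q\one\{x>w\}\big),
\end{equation}
which follow from $m\le1$ and $2w=(1+\eta)q$.

\emph{Case $t<1$.} Here $\beta^u=\beta_0\ge0$, so we may enlarge the domain of integration to $(0,t]$. On the support of $F_a$ in that interval, $\kappa+\beta_0(u-t+1)=m-t+u$. So it suffices to show that
\[
h(t):=\int_{(0,t]}(m-t+u)\,F_a(du)\le\kappa .
\]
We have $h=0$ before $1-2w$, and $h(1)=q(m-w)=\kappa$. On $[1-2w,1]$ we have $dh=m\,dF_a-F_a(t)\,dt$. There $F_a(t)\le q$, while the absolutely continuous part of $F_a$ has density at least $\eta/(1+\eta)>q/m$. So $h$ is nondecreasing, which settles this case.

\emph{Case $t\ge1$.} Put $u_0=t-1$ and $X=s-u_0\in[0,1)$. By~\eqref{eq:breakeven}, it suffices to show that
\begin{equation}\label{eq:partial}
\int_{(u_0,u_0+X]}\beta^u(u-u_0)\,F_a(du)\ge0 .
\end{equation}
By~\eqref{eq:beta} the integrand can be negative only if $w<u-u_0<q$ and $u>3$. We may therefore assume $w<X\le q$ and $u_0>3-q$. For such $X$,
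\[
\int_0^X\beta_0\ge\frac{\eta w^2}{2(1+\eta)}\ge\frac{\eta q^2}8,
\qquad
\int_0^X\big(x-q\one\{x>w\}\big)dx=\frac{(X-q)^2}2+\frac{\eta q^2}2 .
\]
Hence $\int_0^X\beta^{u_0}\ge\eta q^2/8$. For $0\le x\le q$ we have $|\beta_0(x)|,|\beta_1(x)|\le q$, and $\theta$ is $1$-Lipschitz. So Lemma~\ref{lem:law} gives
\[
\beta^{u_0+x}(x)f(u_0+x)=\big(\beta^{u_0}(x)+O(q^2)\big)f(u_0).
\]
The integral in~\eqref{eq:partial} is thus at least $(\eta q^2/8-O(q^3))f(u_0)$. This is nonnegative because $\eta=\sqrt q$.

Finally let $t>s+1$. Then $\pi(s,t)\le b(t)=\pi(t-1,t)$, and $\E[\pi(t-1,t)\mid\mathcal F_{t-1}]=\kappa$. The tower property completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Consider any FH attacker. Give it a free move at $s_0=0$, and let each of its moves at a time $s$ reveal all of $\mathcal F_s$. Fix $L$ and replace $s_j$ by $\min\{s_j,L\}$. This cuts $[0,L]$ into at most $N(L)+1$ intervals. The right endpoint of each interval is chosen at its left endpoint, so by Proposition~\ref{prop:breakeven} each has conditional expected return at most $\kappa$. Summing~\eqref{eq:accounting} gives
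\begin{equation}\label{eq:upper}
\E G(L)\le L\big(1-\P(A_0<1)\big)+\kappa\big(\E N(L)+1\big)+1 .
\end{equation}
The equality case of Proposition~\ref{prop:breakeven} gives $k=\kappa$. Comparing~\eqref{eq:upper} with~\eqref{eq:periodic}, we see that the periodic attacker is a best reply. So $\vLM=\vFH=1-r'/2+r'D/2$, where $r'$ is the rate of $\Xi$.

We now compute $D$ and $r'$. A move has type $0$ only if the preceding gap is below $4$, which has Palm probability $O(q)$. The second moment of $1-u$ is $4w^2/3$ under $Q_0$ and $(1+\eta/3)w^2$ under $Q_1$. Thus
\[
D=qw^2(1+O(\eta))=q^3/4+O(q^{7/2}).
\]
From $k=\kappa$ and~\eqref{eq:periodic},
\[
r'=\frac{2\kappa}{1-2qw+D}=\varphi(q)+O(q^{9/2}),\qquad\text{where }\ \varphi(q)=\frac{2\kappa}{1-2qw+q^3/4}=2q+O(q^2).
\]
Since $\varphi$ is continuous, we can choose $q$ with $\varphi(q)=r-Cr^{9/2}$, for a large absolute constant $C$. Then $r-2Cr^{9/2}\le r'\le r$ and $D=r^3/32+O(r^{7/2})$. This proves~(i).
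\end{proof}

If $\theta$ is replaced by $0$, all moves have type $0$ and the construction is a renewal strategy. The same proofs apply, now with $D=4qw^2/3=q^3/3+O(q^{7/2})$. This gives the coefficient $1/48$ in Theorem~\ref{thm:main}(iii).

\subsection{Optimality}\label{sec:lower}

The lower bounds in Theorem~\ref{thm:main} are decreasing functions of $r$ near $0$, and a defender of rate $0$ concedes $1$. So we may fix a strategy $\sigma$ whose rate is exactly $r$. From now on $q=r/2$, and $F$ is the law of $T$ under $\P^0$. Define $\Gamma\ge0$, the value of feedback, by
\begin{equation}\label{eq:gamma}
\vFH(\sigma)=1-\frac r2+\frac{rD}2+\Gamma .
\end{equation}
We may assume $\vFH(\sigma)\le1-r/2+r^4$, since otherwise there is nothing to prove. Then $\Gamma\le r^4$ and $D\le2r^3$. By Markov's inequality and~\eqref{eq:periodic},
\begin{equation}\label{eq:apriori}
F(3/4)=O(r^3),\qquad F(1-\sqrt r)=O(r^2),\qquad q-O(r^{5/2})\le k\le q .
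\end{equation}

We test $\sigma$ against three attackers. The first inserts moves, the second pauses, and the third hurries. Their rates differ slightly from $1$, so we begin by showing that extra moves can be bought and sold at the price $k$.

\begin{lemma}\label{lem:price}
Suppose that an FH attacker has long-run rate $\rho=1+O(r)$ and long-run return $P$ per unit of time. Then $P-k\rho\le O(r^{7/2})$.
\end{lemma}

\begin{proof}
Let $|z|\le1/2$ and $\gamma=1/(1+z)$. By~\eqref{eq:slack}, $\E\,e(0,\gamma)\le r(\gamma-1)^2$. So the attacker with period $\gamma$ and uniform phase has rate $1+z$ and return at least $k(1+z)-2rz^2$ per unit of time. Play the given strategy with probability $\lambda=\sqrt r$. Otherwise play this periodic strategy with $z=-\lambda(\rho-1)/(1-\lambda)$. The mixture has rate $1$, so
\[
r^4\ge\Gamma\ge\lambda(P-k\rho)-O(\lambda^2r^3).\qedhere
\]
\end{proof}

\begin{lemma}[Inserting]\label{lem:insert}
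$F(3)\le25r$.
\end{lemma}

\begin{proof}
Modify the periodic attacker as follows: if $A_s<3$ at a regular move $s$, add a move at $s+1/2$. Then $0\le\rho-1\le3r$. Extra moves never reduce the attacker's control.

Consider a defender's move $u$ whose preceding gap lies in $[1/4,3]$ and whose following gap is at least $3/4$. With probability $1/4$ there is a regular move $s\in(u-1/4,u)$. In that case $A_s<3$, and the extra move wins the interval $(u+1/2,u+3/4)$, which the periodic attacker does not control. Hence
\[
P-k\ge\frac r{16}\big(F(3)-2F(3/4)\big).
\]
Lemma~\ref{lem:price} and~\eqref{eq:apriori} now give $F(3)\le48k+O(r^{5/2})\le25r$.
\end{proof}

Put
\[
M=\max\{q,F(1)\}\le25r,\qquad B(t)=\E^0b(t).
\]
The next lemma says that moves made just over one unit of time after a reset must be worth their price.

\begin{lemma}[Pausing]\label{lem:pause}
$\int_1^{1+M}B(t)\,dt\ge M^2-O(r^{5/2})$.
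\end{lemma}

\begin{proof}
Suppose first that $M=F(1)$. Let $t\in(1,1+M)$. On the event that $1-\sqrt r<T\le1$ and $T'>1-\sqrt r$, we have $b(t)\ge1-2\sqrt r-M$. By~\eqref{eq:apriori} this event has probability at least $M-O(r^2)$. So $B(t)\ge M-O(r^{3/2})$, and the claim follows.

Now suppose that $M=q$. Call $u\in\Xi$ \emph{isolated} if $\Xi\cap[u-3,u)=\emptyset$. Let $Z$ be the union of the \emph{pauses} $(u+1,u+1+M]$ over all isolated $u$. The attacker runs a clock that stops during $Z$. With $U$ uniform on $[0,1]$, it moves when the clock first shows $U,U+1,U+2,\dots$

An FH attacker can do this. At a move $s$, let it compute its next move $t$ from the isolated points in $(-\infty,s]$. These are more than $3$ apart, so $s+1\le t\le s+1+M$. If $t>s+1$, then
\begin{equation}\label{eq:paused}
s\in[u_0,u_0+1+M)\quad\text{for some isolated }u_0 .
\end{equation}
A later point $u>s$ could change the answer only if $u+1<t$. But then~\eqref{eq:paused} holds and $u-u_0<1+2M<3$, so $u$ is not isolated.

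Given $\Xi$, the attacker's moves have intensity $1$ outside $Z$ and $0$ inside $Z$. Thus $\rho=\P(0\notin Z)=1+O(r)$, and
\[
P-k\rho=-r\int_1^{1+M}\E^0\big[b(t)-k;\ 0\text{ is isolated}\big]\,dt-\bar e,
\]
where $\bar e$ is the long-run sum of the terms $e(s_{j-1},s_j)$ per unit of time. By~\eqref{eq:slack}, \eqref{eq:paused} and Campbell's formula,
\[
\bar e\le rM\,\E^0\big|\{s\in[0,1+M):\Xi\cap(s,s+M]\ne\emptyset\}\big| .
\]
If $T,T'>3/4$, then $T$ is the only possible point of $\Xi$ in $(0,1+2M]$, and the set has measure at most $M\one\{T\le2\}$. Therefore
\[
\bar e\le rM\big(MF(2)+4F(3/4)\big)=O(r^4).
\]
The origin is isolated with Palm probability $1-F(3)$, and $b\ge0$. So Lemma~\ref{lem:price} yields
\[
\int_1^{1+M}B\ge Mk\,(1-F(3))-O(r^{5/2})=M^2-O(r^{5/2}).\qedhere
\]
\end{proof}

The third attacker shortens its period, except when it has just seen a reset.

\begin{lemma}[Hurrying]\label{lem:hurry}
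$\int_1^{1+M}B(t)\,dt\le M^2/2+\E^0(1-T)_++O(r^{5/2})$.
\end{lemma}

\begin{proof}
The attacker moves with period $2-M$ and uniform phase, and makes one more move within each period. In a period starting at $0$, this move is at $s=1-M$ if $A_0\ge M$, and at $s=1$ otherwise. So $\rho=2/(2-M)$.

By~\eqref{eq:slack}, $e(0,s)=0$ in both cases, and $e(s,2-M)=0$ in the first case. Since $\E\,b(1-M)=\E\,b(2-M)=k$, we obtain
\[
(2-M)(P-k\rho)=\E\big[b(1)-b(1-M)-e(1,2-M);\ A_0<M\big].
\]
By the inversion formula, the right side equals
\[
r\int_0^M\E^0\big[b(\tau+1)-b(\tau+1-M)-e(\tau+1,\tau+2-M);\ T>\tau\big]\,d\tau .
\]
Dropping the condition $T>\tau$ changes the integral by $O(MF(M))=O(r^4)$. By~\eqref{eq:slack}, the term $e$ is at most $M\one\{T\le2\}$, so it contributes $O(r^3)$ to the integral. Lemma~\ref{lem:price} therefore gives
\[
\int_1^{1+M}B\le\int_{1-M}^1B+O(r^{5/2}).
\]
For $0<t<1$ we have $B(t)\le1-t+F(t)$. Also $\int_0^1F=\E^0(1-T)_+$, and the lemma follows.
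\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Lemmas~\ref{lem:pause} and~\ref{lem:hurry} imply
\begin{equation}\label{eq:mean}
\E^0(1-T)_+\ge M^2/2-O(r^{5/2}).
\end{equation}
Expanding the square and using $F(1)\le M$, we get
\begin{equation}\label{eq:variance}
\E^0\big[(1-T-M/2)^2;\ T\le1\big]=D-M\,\E^0(1-T)_++\frac{M^2F(1)}4\le D-\frac{M^3}4+O(r^{7/2}).
\end{equation}
The left side is nonnegative and $M\ge r/2$. Hence
\begin{equation}\label{eq:D}
D\ge r^3/32-O(r^{7/2}),
\end{equation}
and~\eqref{eq:gamma} gives the claim.
\end{proof}

\subsection{Renewal Strategies}\label{sec:renewal}

Inequality~\eqref{eq:variance} says more than we have used. If $D$ is close to its lower bound, then almost all short gaps are close to $1-M/2$. With independent gaps, the attacker can then wait for two of them in a row.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Only the lower bound remains, and by Proposition~\ref{prop:feedback} it suffices to prove it for $\vFH$. Let $\delta=10^{-10}$. Suppose that a renewal strategy of rate $r$ has $\vFH\le1-r/2+(1/64+\delta)r^4$. Then~\eqref{eq:gamma} and~\eqref{eq:D} give, as $r\to0$,
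\begin{equation}\label{eq:nearopt}
D\le(1/4+16\delta)\,q^3,\qquad\Gamma\le(\delta+o(1))\,r^4 .
\end{equation}
By the Cauchy--Schwarz inequality and~\eqref{eq:mean},
\[
F(1)\ge\big(\E^0(1-T)_+\big)^2/D\ge(1-64\delta-o(1))\,q .
\]
Let $y=q/1000$, and let $I$ be the closed interval of length $y$ centered at $1-M/2$. The left side of~\eqref{eq:variance} is at most $(16\delta+o(1))q^3$. So Chebyshev's inequality gives
\[
F(I)\ge F(1)-\frac{(16\delta+o(1))q^3}{(y/2)^2}\ge0.99\,q .
\]

Now modify the periodic attacker. At every second move $s$ it checks whether
\[
A_s\in W:=(1-M-2y,\ 1-M-y).
\]
If so, it postpones the move at $s+1$ by $3y$ and keeps the move at $s+2$. Its rate is still $1$.

Place the defender's last move at $0$, so that $s=\tau\in W$, and write $t_1=\tau+1$, $t_2=t_1+3y$ and $t_3=\tau+2$. The postponement gives the attacker the additional control time
\[
\big[c(t_1,t_3)-c(t_2,t_3)\big]-\big[c(\tau,t_2)-c(\tau,t_1)\big].
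\]
Since $t_2<2$, the second bracket is at most $3y\one\{T\le2\}$. The first bracket is always nonnegative. Consider the event
\[
E=\{T\in I,\ T'\in I,\ T''\ge1/2\}.
\]
On $E$ we have $T>\tau$ and $t_1<2-M-y\le T+T'\le2-M+y<t_2$. So the defender moves between $t_1$ and $t_2$, and then waits at least $1/2$. Hence the first bracket is at least $1/2$ on $E$. By independence of the gaps,
\[
\P^0(E)\ge F(I)^2\,(1-F(1/2))\ge(0.98-o(1))\,q^2 .
\]
Lemma~\ref{lem:insert} gives $F(2)\le50q$. The expected additional control time on $\{T>\tau\}$ is therefore at least
\[
\tfrac12\P^0(E)-3y\cdot50q\ge0.3\,q^2 .
\]
The checks take place at rate $1/2$, so the inversion formula yields
\[
\Gamma\ge\frac r2\,|W|\cdot0.3\,q^2>10^{-5}r^4 .
\]
This contradicts~\eqref{eq:nearopt} when $r$ is small.
\end{proof}

\section{Move Costs and Hard Budgets}\label{sec:costs}

The separation does not depend on limiting the attacker's moves in expectation. It also holds when the attacker pays for each move, as in~\cite{DJOR13}, and when the limit applies at all times.

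\begin{proposition}
Let $r$ be sufficiently small, and let $\kappa=r/2+O(r^2)$ be the parameter of $\sigma^*$.
\begin{enumerate}
\item Suppose that the attacker has no rate limit and maximizes $\liminf\E[G(L)-\kappa N(L)]/L$. Then an LM attacker earns more against each renewal strategy of rate at most $r$ than any FH attacker earns against $\sigma^*$, by at least $10^{-11}r^4$.
\item Parts (i) and (iii) of Theorem~\ref{thm:main} remain true if~\eqref{eq:budget} is replaced by the requirement that $N(L)\le L$ for all $L$, almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim, \eqref{eq:upper} shows that no attacker earns more than $\vFH(\sigma^*)-\kappa$ against $\sigma^*$. Against a renewal strategy $\sigma$, attackers obeying~\eqref{eq:budget} already come arbitrarily close to $\vLM(\sigma)-\kappa$ or exceed it. Now apply Theorem~\ref{thm:main}.

For the second claim, the upper bounds are unaffected. The periodic attacker obeys the hard budget if it starts in $[1,2]$, and so does its modification in Section~\ref{sec:renewal}. The simulation behind Proposition~\ref{prop:feedback} preserves the law of the attacker's moves. So we can repeat the proof of~(iii), with $\Gamma$ defined by the hard budget, once the mixture in Lemma~\ref{lem:price} is adapted.

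To adapt it, cut time into blocks of a large length $L_0$. In each block, make one opening move to learn the history, and then toss the coin and draw the phase afresh. This changes the gain and the rate by $O(1/L_0)$. Decrease $z$ by $O(1/L_0)$ so that the rate falls below $1$. Given $\Xi$, the blocks are independent. The strong law of large numbers and the renewal--reward theorem then give $\limsup N(L)/L<1$ almost surely. Let the attacker sit out every block at whose start $L-N(L)<3L_0$. The hard budget now holds. Almost surely only finitely many blocks are skipped, so the gain is unchanged. Finally let $L_0\to\infty$.
\end{proof}

\section{Conclusions}

Against a sufficiently fast adaptive attacker, no renewal strategy is an optimal non-adaptive defense in FlipIt. Remembering the length of one gap is enough to beat them all, and it achieves the optimal value up to $O(r^{9/2})$. The advantage is of order $r^4$, so Rivest's conjecture is correct up to third order. For a system designer the larger effect is the comparison with Poisson rotation. A suitable schedule, even a renewal one, makes the attacker's feedback worthless while reducing the loss relative to $1-r/2$ from order $r^2$ to order $r^4$.

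Several questions remain. We have not computed $r_0$, and our arguments say nothing about slow attackers. For the best renewal strategy we locate the coefficient of $r^4$ only between $1/64+10^{-10}$ and $1/48$. Part~(ii) of the main theorem uses full-history feedback, and we do not know whether a non-renewal defender can go below $1/64$ against last-move attackers. The game in which both players are adaptive is not addressed here.

\newpage
\appendix
\section{Omitted Proofs}

\subsection{Proposition~\ref{prop:feedback}}\label{app:feedback}

Fix an FH strategy. An LM attacker imitates it by maintaining a fictitious history $\Xi'$. Suppose that it moves at $s$ and next at $t$. If the defender has not moved in $(s,t]$, the attacker learns this and adds nothing to $\Xi'$. Otherwise it learns the last move $u\in(s,t]$. It adds $u$ to $\Xi'$, together with a sample from the conditional law of $\Xi\cap(s,u)$ given $A_s$ and $A_t$. It then chooses its next move as the FH strategy would on the history $\Xi'$.

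For a renewal strategy, the future after any time depends on the past only through the age. Hence, given all the LM observations and the attacker's private randomness, each true piece $\Xi\cap(s,t]$ has exactly the conditional law from which the fictitious piece was drawn. By induction, $(\Xi',(s_j))$ has the same law as $(\Xi,(s_j))$ in the FH game. The control time within each interval depends only on the corresponding piece, so it has the same expectation for $\Xi$ and $\Xi'$. Thus $\E G(L)$ and the law of $N(\cdot)$ agree in the two games.\qed

\subsection{Lemma~\ref{lem:accounting}}\label{app:accounting}

Split the points $x\in(s,t]$ according to whether $A_x<1$ and whether $\Xi$ meets $(s,x]$. The points with $A_x<1$ and $\Xi\cap(s,x]=\emptyset$ have measure $\min\{b(s),t-s\}$. Therefore
\[
c(s,t)=\int_s^t\one\{A_x<1\}\,dx-\min\{b(s),t-s\}+\ell(s,t).
\]
If $\Xi$ meets $(s,t]$, then $b(s)\le R_s\le t-s$ and $\pi=b(t)-\ell$. If it does not, then $\ell=\pi=0$ and $b(t)=(b(s)-(t-s))_+$. In both cases we obtain~\eqref{eq:accounting}.

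Next, $e(s,t)=\ell(s,t)+b(t)\one\{\Xi\cap(s,t]=\emptyset\}\ge0$. If $t\ge s+1$, the second term vanishes, because $b(t)>0$ requires a move in $(t-1,t]$. Any $x$ counted by $\ell$ has a move in $(s,x-1]$. So $x>s+1$ and $\Xi$ meets $(s,t-1]$, which gives~\eqref{eq:slack}. If $t<s+1$, then $\ell=0$. In this case $e>0$ requires the last move $u$ up to time $t$ to lie in $(t-1,s]$, and then $e\le1-(t-u)\le s+1-t$.\qed

\subsection{Lemma~\ref{lem:law}}\label{app:law}

Write $F=F_a$. We define the density $f$ on $(1,\infty)$ by
\begin{equation}\label{eq:delay}
f(t)=\frac{H(t)}m-q\,g(t),\qquad H(t)=F\big((t-1,t]\big),
\end{equation}
where $g$ is the density of the measure $\int Q^u(\cdot-u)\,F(du)$. Explicitly,
\[
g(t)=\frac1{2w}\int_{[t-1,\,t-1+2w]}\big(1-(1-\eta)\theta(u)\big)F(du)+(1-\eta)\,\theta(t-1+w)\,f(t-1+w),
\]
with the last term read as $0$ when $\theta(t-1+w)=0$. Note that $\theta$ vanishes at the only possible atom of $F$. Since $g(t)$ depends only on the restriction of $F$ to $[0,t-1/2]$, equation~\eqref{eq:delay} is a linear Volterra equation on each successive interval of length $1/2$. It has a unique locally bounded solution. For the moment $F$ is only a signed measure.

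\paragraph{The break-even equation.} The left side of~\eqref{eq:breakeven} equals
\[
\int_{[0,t]}(u-t+1)_+\,F(du)-mq\int_{[0,t]}Q^u\big((t-u,\infty)\big)\,F(du).
\]
This is absolutely continuous on $[1,\infty)$, with derivative $f-H-mq(f-g)$. By~\eqref{eq:delay} the derivative equals $(1-mq-m)f=-\kappa f=\kappa S'$. At $t=1$ the left side is $q(1-w-mq)$. This equals $\kappa(1-q)=\kappa S(1)$, because $m+qw=1$. So~\eqref{eq:breakeven} holds.

\paragraph{Bounds on $(1,2]$.} On $(1,2-4w)$ we have $g=0$ and $H(t)=F(t)$, so $F(t)=qe^{(t-1)/m}$. On $[2-4w,2]$,
\[
0\le g\le\frac q{2w}+\sup_{(1,1+2w]}f\le1+O(q).
\]
By Gronwall's inequality $f=O(q)$ on this interval, and hence $F(t)=eq+O(q^2)$ there. Since $0\le F(t-1)\le q$, equation~\eqref{eq:delay} gives
\[
(e-2)q-O(q^2)\le f(t)\le eq+O(q^2)\qquad\text{for }2-4w\le t\le2 .
\]
In particular $0\le f\le6qS$ on $(1,2]$.

\paragraph{Bounds on $(2,\infty)$.} Suppose that $t\ge2$ and $0\le f\le6qS$ on $(1,t)$. Then $S(t)>0$, and $S(u)\le e^{6q}S(t)$ for $u\in[t-1,t]$. So $f\le\Lambda:=6.1\,qS(t)$ on $(t-1,t)$. Let
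\[
K=\int_0^1xf(t-1+x)\,dx .
\]
From $x-q\le\beta^u(x)\le x$ and~\eqref{eq:breakeven} we get $\kappa S(t)\le K\le\kappa S(t)+q\Lambda$. Also $K\le H(t)\le2K+\Lambda/2$, by splitting the integral defining $H(t)$ at its midpoint. Thus
\begin{equation}\label{eq:H}
\kappa S(t)\le H(t)\le5.1\,qS(t).
\end{equation}
Moreover $0\le g\le2\Lambda$ on $(t,t+1/2]$, and also at $t$ if $t>2$. The functions $H$ and $S$ are continuous on $[2,\infty)$, and $\kappa=q-O(q^2)$. Therefore~\eqref{eq:delay} and~\eqref{eq:H} imply
\[
0.9\,qS\le f\le5.2\,qS
\]
on a right neighborhood of $t$, and at $t$ if $t>2$. It follows that the bound $0\le f\le6qS$ extends to all of $(1,\infty)$, and that the sharper bounds hold on $(2,\infty)$. Hence $S$ is positive and decays exponentially, $F$ is a probability measure of finite mean, and $F(4)=O(q)$.

\paragraph{Regularity.} For $t>2$ we have $\Lambda=O(H(t))$ by~\eqref{eq:H}. So~\eqref{eq:delay} gives $f=(1+O(q))H$. Also $|H'(t)|=|f(t)-f(t-1)|=O(H(t))$ almost everywhere on $(2,\infty)$. Hence $H$, and with it $f$, changes by a factor $1+O(q)$ over any distance at most $q$ in $(2,\infty)$. The argument used only that $0\le\theta\le1$ and that $\theta=0$ on $[0,3]$, so it also covers $\theta\equiv0$.\qed

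\end{document}
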